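\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ck}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\quad$\Box$\par\medskip}

\begin{document}
\title[The deformation detour complex in indefinite signature]{Solvability and
integrability for the deformation detour complex of the obstruction tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

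\begin{abstract}
Obstruction-flat manifolds of even dimension $n\geq4$ carry the deformation
detour complex of Branson and Gover, which is elliptic in Riemannian signature.
We prove that in every signature the complex is locally exact at its last two
terms, and that its second cohomology is finite dimensional on each compact
domain which traps no null geodesic. On globally hyperbolic manifolds we show
that it is Green hyperbolic and compute its second cohomology. There, all
infinitesimal deformations integrate over compact sets if and only if the Cauchy
surfaces are non-compact or there is no non-zero conformal Killing field.
\end{abstract}
\maketitle

\section{Introduction}

The Bach equation of dimension 4 has a counterpart in each even dimension $n$,
namely the vanishing of the Fefferman-Graham obstruction tensor $\cB$ \cite{FG}.
This conformally invariant equation of order $n$ is the Euler-Lagrange equation
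of the total Q-curvature \cite{GrH}, and its solutions include the conformally
Einstein metrics. Branson and Gover \cite{BG} placed its linearisation, at any
solution, in a formally self-adjoint complex of conformally invariant operators,
and proved that this complex is elliptic in Riemannian signature. They left the
higher order deformation theory for later work. Recently Delay \cite{Del26} has
used the same linearisation as a potential for trace-free divergence-free
tensors, again with Fredholm results in Riemannian signature.

In indefinite signature the leading symbol is not enough. After gauge fixing the
characteristics have multiplicity $n/2$, and then solvability depends on lower
order terms. The Lorentzian Cauchy problem was studied by Schimming \cite{Sch}
for $n=4$, and by Anderson and Chru\'sciel \cite{AC} in general. Kami\'nski
\cite{Kam} identified the difficulty with the lower order terms and overcame it,
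proving well-posedness for data which satisfy the constraints. This does not
determine when the constraints can be solved, what the cohomology of the complex
is, or which infinitesimal deformations come from actual ones. For the Einstein
equations the last question is the linearisation stability problem of Fischer,
Marsden, Moncrief and Arms \cite{FM,Mon,AM}, and the cohomology that corresponds
to our $H^2$ was computed by Hintz \cite{Hin}. Khavkine \cite{Kha} gives a
general account of the obstructions produced by symmetries. In the remaining
indefinite signatures there is no well-posed Cauchy problem to start from.

Here we prove a replacement for ellipticity which holds in all signatures:
modulo gauge, singularities travel along null geodesics. From it we obtain
finiteness, duality and a Poincar\'e lemma. On globally hyperbolic manifolds we
show that the complex is Green hyperbolic, in the sense of Benini, Musante and
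Schenkel \cite{BMS}, and we give a necessary and sufficient condition for
linearisation stability. The proofs rest on one operator identity, Proposition
\ref{key}. It uses a linearised form of the gauge of \cite{AC}, and the idea of
reading the lower order terms from the ambient metric equations is Kami\'nski's.
The passage from propagation to solvability is modelled on the work of
Duistermaat and H\"ormander \cite{DH} on a single operator.

\section{The deformation detour complex in arbitrary signature}

Throughout, $(M,g)$ is a connected pseudo-Riemannian manifold of dimension
$n=2m\geq4$. Sections are smooth unless we say otherwise. We identify the tangent
bundle $T$ with $T^*$, write $S^2_0T^*$ for the trace-free part of $S^2T^*$, and
put $\Delta=g^{ab}\nabla_a\nabla_b$. An operator is of \emph{Laplace type} if it
differs from $\Delta$ by an operator of order at most 1. A star denotes the
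formal adjoint. Let $K_0X$ be the trace-free part of $\cL_Xg$, and let $\ck(U)$
be the kernel of $K_0$ over an open set $U$, the space of conformal Killing
fields. We also use
$$
\KK:T\oplus\RR\to S^2T^*,\qquad \KK(X,\omega)=\cL_Xg+\omega g .
$$

We recall the following from \cite{FG,GrH}. The tensor $\cB^g$ is natural,
symmetric, trace-free and divergence-free, so $\KK^*\cB=0$. It satisfies
$\cB^{e^{\omega}g}=e^{(1-m)\omega}\cB^g$. In coordinates it is a polynomial in
$g^{-1}$, $g$ and the derivatives of $g$, with exactly $n$ derivatives in each
monomial. Its leading part is a non-zero multiple of
$\Delta^{m-2}(\Delta\mathsf P-\nabla^2\tr\mathsf P)$, where $\mathsf P$ is the
Schouten tensor. Let $B$ be the linearisation of $\cB$ at $g$, acting on
$S^2T^*$. At a non-null covector $\xi$, its symbol $\sigma_B(\xi)$ is therefore a
non-zero multiple of the orthogonal projection onto the trace-free tensors that
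annihilate $\xi$. Finally, $\cB$ is a multiple of the gradient of the total
Q-curvature. By symmetry of second variations, $B-B^*$ is a bundle map which
depends linearly on $\cB^g$.

When $\cB^g=0$ we have $B\KK=0$, $B=B^*$ and $\KK^*B=0$. This gives the complex of
\cite{BG},
\begin{equation}\label{cx}
T\stackrel{K_0}{\longrightarrow}S^2_0T^*\stackrel{B}{\longrightarrow}
S^2_0T^*\stackrel{K_0^*}{\longrightarrow}T .
\end{equation}
We place it in degrees $0$ to $3$ and write $\mathsf d$ for its differential. An
\emph{infinitesimal deformation} is a section $h$ of $S^2T^*$ with $Bh=0$. It is
\emph{formally integrable} if some formal series $g+th+t^2h'+\cdots$ is
obstruction-flat. It is \emph{integrable on $U$} if there is a smooth curve $g_t$
of obstruction-flat metrics on $U$ with $g_0=g$ and $\dot g_0=h$.

A \emph{compact domain} $D\subset M$ is a compact $n$-dimensional submanifold
with smooth, possibly empty, boundary. It is \emph{non-trapping} if it contains
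no inextendible null geodesic of $M$. We write $C^\infty(D)$ for the sections
over $D$ that are smooth up to the boundary, and $C^\infty_D$ for the sections
over $M$ with support in $D$. The cohomology spaces of \eqref{cx} on these are
$H^i(D)$ and $H^i_D$, and $H^i(M)$ is the cohomology on all sections over $M$.

\begin{theorem}\label{main}
Let $(M,g)$ be obstruction-flat, of even dimension $n\geq4$.

\smallskip\noindent
{\rm(a)} In any signature, let $D$ be a non-trapping compact domain. Then
$H^2(D)$ and $H^3(D)$ are finite dimensional, and integration identifies them
with the duals of $H^1_D$ and $H^0_D$. Both vanish when $D$ is a sufficiently
small coordinate ball about any given point. In particular
$$
S^2_0T^*\stackrel{B}{\longrightarrow}S^2_0T^*
\stackrel{K_0^*}{\longrightarrow}T\longrightarrow0
$$
is exact on smooth germs, and every infinitesimal deformation is locally formally
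integrable.

\smallskip\noindent
{\rm(b)} Let $g$ be Lorentzian and globally hyperbolic, with Cauchy surface
$\Sigma$. Then \eqref{cx} is Green hyperbolic: on sections of past (respectively
future) compact support there is a linear map $\Lambda^+$ (respectively
$\Lambda^-$) of degree $-1$ with
$$
\mathsf d\Lambda^\pm+\Lambda^\pm\mathsf d=1,\qquad
\supp\Lambda^\pm u\subset J^\pm(\supp u).
$$
Moreover $H^3(M)=0$, while $H^2(M)\cong\ck(M)^*$ if $\Sigma$ is compact and
$H^2(M)=0$ otherwise.

\smallskip\noindent
{\rm(c)} In the setting of {\rm(b)} the following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma$ is non-compact, or $\ck(M)=0$.
\item[(ii)] Every infinitesimal deformation is formally integrable on $M$.
\item[(iii)] Every infinitesimal deformation on $M$ is integrable on every
relatively compact open set.
\end{enumerate}
If these fail, then some infinitesimal deformation is obstructed at second order.
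\end{theorem}

In the rest of this section $g$ need not be obstruction-flat. Let
$\beta h=\dv h-\frac12d\tr h$, let $\Sc'$ be the linearised scalar curvature, and
put
$$
Fh=\Big(\beta h,\,-\frac{1}{n-1}\Sc'h\Big),\qquad N=F\KK .
$$
The operator $N$ is of Laplace type, because
\begin{align*}
\beta\KK(X,\omega)&=\Delta X+\Ric(X)+(1-m)d\omega,\\
\Sc'\KK(X,\omega)&=-(n-1)\Delta\omega-\omega\Sc+X(\Sc).
\end{align*}

On a tensor bundle, let $\cR_k$ be the space of operators $\sum_{j<k}A_j\Delta^j$
in which $A_j$ has order at most $k-j$. We call the elements of $\Delta^k+\cR_k$
\emph{Levi operators of degree $k$}. This is a form of the classical Levi
condition, see \cite{Cha}. Since $\Delta$ has scalar symbol, $[\Delta,A]$ has
order at most one more than $A$. By induction, if $A$ has order $p$ then
$\Delta^jA=\sum_{i\leq j}A'_i\Delta^i$, with $A_i'$ of order at most $p+j-i$. It
follows that $\Delta\cR_k\subset\cR_{k+1}$, and that the adjoint of a Levi
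operator is a Levi operator.

\begin{proposition}\label{key}
After $\cB$ is multiplied by a non-zero constant, there are natural differential
operators $A$ and $L$, with $L$ a Levi operator of degree $m$ on $S^2T^*$, such
that for every metric
\begin{equation}\label{id}
B+AF=L .
\end{equation}
\end{proposition}
\begin{pf}
By \cite[Chapter 3]{FG} there are natural tensors
$g_{(0)}=g$, $g_{(1)}=2\mathsf P,\dots,g_{(m)}$ such that
$g_\rho=\sum\rho^kg_{(k)}$ satisfies
\begin{gather}
\rho g''-\rho\,g'g_\rho^{-1}g'+\tfrac12\rho(\tr g')g'-(m-1)g'
-\tfrac12(\tr g')g_\rho+\Ric(g_\rho)\label{a1}\\
{}=c_n\rho^{m-1}\cB+O(\rho^m),\notag\\
\dv g'-d\tr g'=O(\rho^{m-1}),\label{a2}\\
\tr g''-\tfrac12|g'|^2=O(\rho^{m-1}).\label{a3}
\end{gather}
Here $c_n\neq0$, primes are $\rho$-derivatives of $g_\rho$, and in these three
equations the contractions and the divergence are those of $g_\rho$.

Let $h_k$ be the linearisation of $g_{(k)}$ in the direction $h=h_0$. We write
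$\equiv$ for equality modulo natural differential operators applied to $Fh$. We
write $O_p(k)$ for any sum of natural operators of order at most $p$ applied to
$h_0,\dots,h_k$, with $O_p(-1)=0$. We claim that
\begin{equation}\label{td}
\tr h_k\equiv O_0(k-1)\quad(1\leq k\leq m),\qquad
\beta h_k\equiv O_1(k-1)\quad(0\leq k<m).
\end{equation}
For $k=1$ the first relation is the linearisation of
$\tr g_{(1)}=\Sc/(n-1)$. For $k\geq2$ it is the linearised coefficient of
$\rho^{k-2}$ in \eqref{a3}. The second relation holds for $k=0$ by the definition
of $F$. For $k\geq1$ it follows from the first and from the linearised
coefficient of $\rho^{k-1}$ in \eqref{a2}.

The linearised Ricci tensor is $-\frac12\Delta h+\frac12\cL_{\beta h}g$ plus a
term of order zero. So by \eqref{td}, for $k<m$, the linearised coefficient of
$\rho^k$ on the left of \eqref{a1} is congruent to
$$
(k+1)(k+1-m)h_{k+1}-\tfrac12\Delta h_k+O_0(k)+O_2(k-1).
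$$
Suppose that $h_j\equiv b_jL_jh$ for $j\leq k$, with constants $b_j\neq0$ and
Levi operators $L_j$ of degree $j$. This is true for $k=0$. Then $\Delta L_k$ is
Levi of degree $k+1$, and the last two terms are congruent to elements of
$\cR_{k+1}$ applied to $h$. If $k<m-1$ the coefficient vanishes, and we obtain
the hypothesis for $k+1$. If $k=m-1$ the first term is absent and the coefficient
equals $c_nBh$, which gives \eqref{id}.
\end{pf}

\begin{lemma}\label{red}
For a Levi operator $L$ there are a Laplace type operator $P$, a differential
operator $J$ and bundle maps $\iota,\pi$ such that $PJ=\iota L$ and $\pi J=1$.
Suppose that a class of sections is preserved by differential operators, and
that all Laplace type operators are bijective on it. Then $L$ is bijective on it,
with inverse $\pi P^{-1}\iota$.
\end{lemma}
\begin{pf}
Let $L=\Delta^k+\sum A_l\Delta^l$. Let $Ju$ have the components
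$u_{ij}=\nabla^i\Delta^ju$, for $i+j\leq k-1$. For $j<k-1$,
$$
\Delta u_{ij}=\nabla^i\Delta^{j+1}u+[\Delta,\nabla^i]\Delta^ju,
\qquad\text{while}\qquad \Delta u_{0,k-1}=Lu-\sum A_l\Delta^lu .
$$
Apart from $Lu$, each term on the right is an operator of order at most 1 applied
to $Ju$. Moving these terms to the left defines $P$. Here $\iota$ is the
inclusion of the $(0,k-1)$ component and $\pi$ is the projection to the $(0,0)$
component. Thus $\pi P^{-1}\iota$ is a left inverse of $L$. In the same way
$\tilde PJ=\iota L^*$ with $\tilde P$ of Laplace type. So
$L\iota^*=J^*\tilde P^*$, and $\iota^*(\tilde P^*)^{-1}\pi^*$ is a right inverse.
\end{pf}

For the operators $L$ and $L^*$ of Proposition \ref{key} this construction
produces natural operators $P$.

\section{Propagation of singularities and local exactness}

From now on $\cB^g=0$. We write $W^s$ for the local $L^2$ Sobolev spaces,
$s\in\mathbb Z$, and $W^\infty=C^\infty$. Let $W^s_D$ consist of the sections
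supported in $D$, and $W^s(D)$ of the restrictions to the interior of $D$.

We need two classical properties of $K_0$, valid in every signature. First, its
symbol is injective at each $\xi\neq0$, since a symmetric product $\xi\odot X$
has rank at most 2. So $K_0$ has a properly supported left parametrix $E$ of
order $-1$. We put $\Pi=1-K_0E$. This has order zero, $\Pi K_0$ is smoothing and
$B\Pi=B$. The singularities of $\Pi h$ are those of $h$ modulo gauge. Second,
$K_0$ is of finite type: $\sigma=(X,\nabla X,\nabla^2X)$ satisfies
\begin{equation}\label{prol}
\widetilde\nabla\sigma=R(K_0X)
\end{equation}
for a linear connection $\widetilde\nabla$ and an operator $R$ of order 2. In
particular, if $U$ is connected then $\ck(U)$ is finite dimensional, and
restriction to a non-empty open subset is injective on it.

Now let $P$ be of Laplace type. Near a null covector, and up to an elliptic
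factor, $P$ is conjugate by elliptic Fourier integral operators to
$-i\partial/\partial x^1$ acting componentwise. See \cite[\S6.1]{DH}, and
\cite[Proposition 2.10]{IS} for vector bundles. Let $\ell:[0,1]\to T^*M$ be a null
bicharacteristic, with either orientation, which projects injectively to the
cosphere bundle. Integration in $x^1$ along successive short pieces of $\ell$
gives the following standard microlocal facts.
\begin{enumerate}
\item[(P1)] If $v$ is smooth at $\ell(0)$ and $Pv\in W^s$ along $\ell$, then
$v\in W^{s+1}$ along $\ell$.
\item[(P2)] If $f$ is smooth at $\ell(0)$, there is a distribution $v$, smooth at
$\ell(0)$, such that $Pv-f$ is smooth along $\ell$.
\end{enumerate}

\begin{proposition}\label{prop}
Let $h$ be a distributional section of $S^2_0T^*$, and let $s\leq\infty$. If
$Bh\in W^s$ at a non-null covector, then $\Pi h\in W^{s+1}$ there. If $Bh\in W^s$
along $\ell$ and $\Pi h$ is smooth at $\ell(0)$, then $\Pi h\in W^{s+1}$ along
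$\ell$.
\end{proposition}
\begin{pf}
For the second statement we may replace $h$ by $\Pi h$, and so assume $h$ smooth
at $\ell(0)$. By (P2) there is $\zeta=(X,\omega)$, smooth at $\ell(0)$, with
$N\zeta-Fh$ smooth along $\ell$. Then $u=h-\KK\zeta$ is smooth at $\ell(0)$, and
$$
Lu=Bh+A(Fh-N\zeta)
$$
is in $W^s$ along $\ell$. Applying (P1) to $PJu=\iota Lu$ shows that $u=\pi Ju$ is
in $W^{s+1}$ along $\ell$. The trace-free part of $u$ is $h-K_0X$, and $\Pi K_0X$
is smooth, so the claim follows. At a non-null covector $N$ and $L$ are elliptic,
and the same argument works with their microlocal parametrices.
\end{pf}

\begin{lemma}\label{ext}
Let $D$ be a compact domain and $s\leq\infty$.
\begin{enumerate}
\item Let $X$ be a distributional vector field on the interior, or on the
complement, of $D$. If $K_0X$ has a $W^s$ extension to $M$, then $X$ has a
$W^{s-2}$ extension.
\item If $D$ is non-trapping, $h$ is a distribution supported in $D$ and
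$Bh\in W^s$, then $h-K_0Y\in W^{s-2}_D$ for some distribution $Y$ supported in
$D$.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) By ellipticity $X\in W^{s+1}$ on its open domain. Take a collar
$(-1,1)\times\partial D$ in which this domain is $\{r>0\}$, and trivialise by
$\widetilde\nabla$-parallel transport in $r$. Let $\chi(r)$ have compact support
and equal 1 near 0. By \eqref{prol}, $\partial_r(\chi\sigma)$ agrees on $\{r>0\}$
with a compactly supported $f\in W^{s-2}$. Then $-\int_r^\infty f$ is a $W^{s-2}$
extension of $\chi\sigma$ across $\partial D$.

(2) The section $\Pi h$ is smooth outside $D$, and every null geodesic leaves
$D$. So $\Pi h\in W^{s+1}$ by Proposition \ref{prop}. Outside $D$ we have
$K_0Eh=-\Pi h$. By (1), $Eh$ agrees there with some $\tilde X\in W^{s-1}$. Take
$Y=Eh-\tilde X$, so that $h-K_0Y=\Pi h+K_0\tilde X$.
\end{pf}

\begin{lemma}\label{closed}
Let $(\cH^s,\mathcal F)$ be either $(W^s_D,C^\infty(D))$ or
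$(W^s(D),C^\infty_D)$, so that $\cH=\bigcup\cH^s$ is the dual of the Fr\'echet
space $\mathcal F$. Let $Q$ be a differential operator with
$Q\cH\cap\cH^s\subset Q\cH^{s-2}$ for all $s\in\mathbb Z$. Then $Q\cH$ is the
annihilator of $\ker Q^*\subset\mathcal F$, and $Q^*\mathcal F$ is the
annihilator of $\ker Q\subset\cH$.
\end{lemma}
\begin{pf}
Give $\mathcal Y_j=\{v\in\cH^{s-j}:Qv\in\cH^s\}$ its graph norm. The map
$\mathcal Y_2/\ker Q\to\mathcal Y_3/\ker Q$ is a continuous bijection, and hence
an isomorphism. So, on the orthogonal complement of $\ker Q$ in $\mathcal Y_2$,
$$
\|v\|_{s-2}\leq C(\|Qv\|_s+\|v\|_{s-3}).
$$
By Rellich's lemma the last term can be dropped. Thus $Q\cH\cap\cH^s$ is closed
in $\cH^s$, and $Q\cH$ meets each closed ball of $\cH^s$ in a weak$^*$ compact
set. Every equicontinuous set lies in such a ball, so $Q\cH$ is weak$^*$ closed by
the Krein-\v Smulian theorem. The closed range theorem for Fr\'echet spaces now
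gives both claims.
\end{pf}

By ellipticity and Lemma \ref{ext}(1), this applies to $Q=K_0$ for both choices
of spaces. The second choice recovers a fact known from \cite{Del12} in the
Riemannian case: for connected open $U$,
\begin{equation}\label{cs}
K_0^*C_c^\infty(U)=\Big\{Y\in C^\infty_c(U):\int\langle Y,X\rangle=0
\text{ for all }X\in\ck(U)\Big\}.
\end{equation}
Indeed, exhaust $U$ by connected compact domains. The spaces $\ck$ of their
interiors decrease, so they eventually equal $\ck(U)$.

\medskip
\begin{pf}[Proof of Theorem \ref{main}(a)]
Take $\cH^s=W^s_D$. Let $Z$ be the kernel of $B$ in $\cH$, and $Z^s=Z\cap W^s$.
Lemma \ref{ext}(2) gives $Z=Z^\infty+K_0\cH$. By ellipticity of $K_0$,
$$
H^1_D\cong Z^0/K_0W^1_D\cong Z/K_0\cH .
$$
The subspace $K_0W^1_D=K_0\cH\cap W^0_D$ is closed, so the middle term is a Banach
space. The map onto it from $Z^1$ is compact and surjective, so it is finite
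dimensional. By Lemma \ref{ext}(2), Lemma \ref{closed} applies to $B$. Hence
$BC^\infty(D)$ is the annihilator of $Z$, while $\ker K_0^*$ and $K_0\cH$ are
annihilators of each other. This gives $H^2(D)\cong(H^1_D)^*$. Lemma \ref{closed}
for $K_0$ gives $H^3(D)\cong(H^0_D)^*$, which is zero unless $D=M$.

Next let $D_\epsilon$ be the coordinate ball of radius $\epsilon$ about $p$.
Geodesics near $p$ have uniformly bounded Euclidean curvature, so small balls are
non-trapping. For $\delta<\epsilon$ the map
$H^1_{D_\delta}\to H^1_{D_\epsilon}$ is injective, because a conformal Killing
field on the connected set $M\setminus D_\delta$ which vanishes outside
$D_\epsilon$ is zero. The dimensions are finite, so these maps are all bijective
once $\epsilon$ is small enough.

Fix such an $\epsilon$, and let $h\in C^\infty_{D_\epsilon}$ satisfy $Bh=0$. For
each $\delta<\epsilon$ there is $X_\delta\in C^\infty_{D_\epsilon}$ with
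$h=K_0X_\delta$ outside $D_\delta$. By the uniqueness just used, these fields
patch to a solution of $K_0X=h$ on $M\setminus\{p\}$. Integrating \eqref{prol}
along rays shows that $\sigma$ is bounded near $p$. Differentiating \eqref{prol}
then bounds all its derivatives. So $X$ extends smoothly over $p$. This proves
$H^1_{D_\epsilon}=0$, and hence $H^2(D_\epsilon)=0$.

Finally, suppose that a polynomial $g_t=g+th+\cdots$ satisfies
$\cB^{g_t}=t^ku+O(t^{k+1})$, with $k\geq2$. Since $\cB^{g_t}$ is trace-free and
divergence-free for $g_t$, the same holds for $u$ and $g$. If $H^2=0$ we can
write $u=-Bv$, and $g_t+t^kv$ is obstruction-flat to one more order. Thus
$H^2=0$ implies formal integrability.
\end{pf}

\section{The complex on globally hyperbolic manifolds}

Let $g$ now be globally hyperbolic, of signature $(-+\cdots+)$. By \cite{BS} it
has a \emph{Cauchy temporal function} $\tau$: we have $M\cong\RR\times\Sigma$,
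where the first coordinate $\tau$ increases to the future, has timelike gradient,
and has Cauchy surfaces as level sets. We take $\Sigma=\{\tau=0\}$. We fix a
function $\chi$ of $\tau$ which is 0 for $\tau\leq-2$ and 1 for $\tau\geq-1$.

Every Laplace type operator is bijective on sections of past compact support, and
its inverse takes $u$ to a section supported in $J^+(\supp u)$ \cite{Bar}. The
same holds with time reversed. This applies to $N$ and $N^*$, and by Lemma
\ref{red} it is also true of $L$ and $L^*$.

\medskip
\begin{pf}[Proof of Theorem \ref{main}(b)]
From \eqref{id} we have $L\KK=AN$. So on either class of supports
$L^{-1}A=\KK N^{-1}$, and likewise $A^*(L^*)^{-1}=(N^*)^{-1}\KK^*$. Thus
\eqref{id} and its adjoint give
\begin{equation}\label{hom}
1=L^{-1}B+\KK N^{-1}F,\qquad 1=B(L^*)^{-1}+F^*(N^*)^{-1}\KK^* .
\end{equation}
In particular $BL^{-1}B=B=B(L^*)^{-1}B$. Let $\Lambda_1h$ be the $T$ component of
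$N^{-1}Fh$, let $\Lambda_2u$ be the trace-free part of $L^{-1}B(L^*)^{-1}u$, and
let $\Lambda_3Y=F^*(N^*)^{-1}(Y,0)$. Since $\KK^*\Lambda_3Y=(Y,0)$, the last
tensor is trace-free and $K_0^*\Lambda_3=1$. Since $K_0X=\KK(X,\omega)$ for some
$\omega$, we have $\Lambda_1K_0=1$. The trace-free parts of \eqref{hom} read
$$
\Lambda_2B+K_0\Lambda_1=1,\qquad B\Lambda_2+\Lambda_3K_0^*=1 .
$$
This constructs $\Lambda^\pm$. Splitting $Y=\chi Y+(1-\chi)Y$ gives $H^3(M)=0$.

Let $K_0^*u=0$, and put $Y_0=K_0^*(\chi u)$. Suppose that $Y_0=K_0^*w$, with
$\tau$ bounded on $\supp w$. Then
$$
u=(\chi u-w)+((1-\chi)u+w)
$$
is the sum of a past compact and a future compact cocycle, and so $u$ is exact.

If $\Sigma$ is compact then $Y_0$ has compact support, and we associate to $u$
the functional $X\mapsto\int\langle Y_0,X\rangle$ on $\ck(M)$. This is zero for
$u=Bh$, since $\chi Bh-B(\chi h)$ has compact support. If it is zero, then $w$
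exists by \eqref{cs}. So we have an injection $H^2(M)\to\ck(M)^*$. Any functional
on $\ck(M)$ is integration against some compactly supported $Y$. It is the image
of the cocycle $u=\Lambda^+Y-\Lambda^-Y$, because $\chi u-\Lambda^+Y$ has compact
support.

If $\Sigma$ is non-compact, we show that $w$ always exists. Exhaust $\Sigma$ by
compact sets $\emptyset=\Sigma_0\subset\Sigma_1\subset\cdots$ such that no
component of $\Sigma\setminus\Sigma_j$ is relatively compact. Put
$U_j=(-3,0)\times(\Sigma\setminus\Sigma_j)$, and suppose that
$\supp Y_j\subset U_j$. Choose $\psi\in C_c^\infty(\Sigma)$ equal to 1 near
$\Sigma_{j+1}$. The support of $\psi Y_j$ is compact, so it lies in finitely many
components $U$ of $U_j$. Each of these meets $U_{j+1}$, and $\ck(U)$ restricts
injectively to $U\cap U_{j+1}$. Hence some $Y'\in C^\infty_c(U_{j+1})$, supported
in these components, has the same integrals as $\psi Y_j$ against each $\ck(U)$.
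By \eqref{cs}, $\psi Y_j-Y'=K_0^*w_j$ with $w_j\in C_c^\infty(U_j)$. Then
$Y_{j+1}=Y_j-K_0^*w_j$ is supported in $U_{j+1}$. The sum $w=\sum w_j$ is locally
finite, and $K_0^*w=Y_0$.
\end{pf}

\section{The integrability of infinitesimal deformations}

We remain in the globally hyperbolic setting. A section is \emph{flat} on
$\Sigma$ if it vanishes there to infinite order. Let $r$ be the Gaussian normal
coordinate of $\Sigma$, and $\nu=\partial_r$. For metrics $\gamma$ near $g$, the
constraint map and its linearisation at $g$ are
$$
\Phi(\gamma)=-\cB^\gamma(\grad_\gamma r,\cdot)|_\Sigma,\qquad
\dot\Phi(k)=(Bk)(\nu,\cdot)|_\Sigma .
$$
They take values in the bundle $T^*|_\Sigma$, of rank $n$. For trace-free
symmetric tensors $a,b$ on $\Sigma$ let
$$
[a,b]=\frac{r^{n-2}}{(n-2)!}\,a+\frac{r^{n-1}}{(n-1)!}\,b ,
$$
cut off away from $\Sigma$. Put $C(a,b)=\dot\Phi[a,b]=C_2a+C_1b$. Here $C_i$ is a
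differential operator of order $i$ on $\Sigma$. Finally let
$\Theta(a,b)=(a,(1-\Delta_\Sigma)b)$.

\begin{lemma}\label{con}
\begin{enumerate}
\item The operator $C\Theta C^*$ is elliptic of order 4.
\item Where $\Phi(\gamma)=0$, we can alter $\gamma$ by $O(r^n)$ so that
$\cB^\gamma$ becomes flat on $\Sigma$. For a smooth family with
$\cB^{\gamma_t}=O(t^2)$, the alteration can be taken smooth in $t$ and $O(t^2)$.
\item If $\dot\Phi(k)=0$, there is an infinitesimal deformation on $M$ equal to
$k+O(r^n)$.
\item If $H^2(M)=0$, then $\dot\Phi$ is surjective.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) For $e$ tangential and trace-free, and $0\neq\eta\in T^*\Sigma$, expand
$\sigma_B(\lambda\,dr+\eta)e=\sum\lambda^{n-i}u_i$. Then $u_0=\kappa e$ with a
constant $\kappa\neq0$, and the symbol of $C_i$ takes $e$ to $u_i(\nu,\cdot)$.
Since $\dv B=0$, we have $u_{i+1}(\nu,\cdot)=u_i(\eta,\cdot)$. So
$$
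u_1(\nu,\cdot)=\kappa\,e(\eta,\cdot),\qquad u_2(\nu,\nu)=\kappa\,e(\eta,\eta).
$$
Thus the symbol of $C_1$ maps onto the tangential covectors, and that of $C_2$
supplies the normal direction. This gives (1).

(2) Suppose that $\cB^\gamma=r^ju+O(r^{j+1})$. On $\Sigma$ the tensor $u$ is
trace-free and annihilates $\grad_\gamma r$. For $j=0$ the latter is the
hypothesis, and for $j>0$ it follows from $\dv_\gamma\cB^\gamma=0$. So the symbol
at $dr$ of the linearisation at $\gamma$ acts on $u|_\Sigma$ by a non-zero
scalar. Adding a suitable multiple of $r^{n+j}u$ to $\gamma$ therefore makes
$\cB^\gamma=O(r^{j+1})$. Now apply Borel's lemma, with $t$ as a parameter.

(3) By the linear form of the same argument we may assume $Bk$ flat on $\Sigma$.
Then $Bk=u_++u_-$, with smooth cocycles $u_\pm$ supported in $J^\pm(\Sigma)$.
Subtract $\Lambda^+u_++\Lambda^-u_-$ from $k$.

(4) The map $u\mapsto u(\nu,\cdot)$ takes $S^2_0T^*$ onto $T^*$. So given $\phi$
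we can find, order by order in $r$, a trace-free $u$ with
$u(\nu,\cdot)|_\Sigma=\phi$ and $K_0^*u$ flat on $\Sigma$. As in (3), a flat
correction gives $K_0^*u=0$. Then $u=Bk$ for some $k$.
\end{pf}

We shall use the following form of the Nash-Moser theorem
\cite[Part III, Theorem 3.3.1]{Ham}. Let $\Psi(t,y)$ be a smooth tame map of tame
Fr\'echet spaces with $\Psi(0,0)=0$. Suppose that near $(0,0)$ there are smooth
tame maps $V(t,y)w$, linear in $w$, and $\mathcal Q(t,y)\{\cdot,\cdot\}$,
bilinear, such that
\begin{equation}\label{nm}
D_y\Psi(t,y)\,V(t,y)w=w+\mathcal Q(t,y)\{\Psi(t,y),w\}.
\end{equation}
Then $\Psi(t,y_t)=0$ along a smooth curve $y_t$ with $y_0=0$.

\medskip
\begin{pf}[Proof of Theorem \ref{main}(c)]
Assume (i). Then $H^2(M)=0$ by (b), and (ii) follows as at the end of the proof of
(a). To prove (iii), fix $h$ with $Bh=0$ and a relatively compact open set $U$.
Shift $\tau$ so that it is positive on $\overline U$.

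\smallskip
\emph{The domain.} Choose a compact set $S$ with $\overline U\subset M'=I^-(S)$.
The open past set $M'$ is globally hyperbolic. Let $\tau'$ be a Cauchy temporal
function on it. Take a regular value $c>\max_{\overline U}\tau'$ of
$\tau'|_{\Sigma\cap M'}$, and put
$$
D=\{\tau\geq0,\ \tau'\leq c\}.
$$
The set $\{\tau'\leq c\}$ is closed in $M$. For if $x\notin M'$ were a limit
point, then $\tau'\leq c$ on $I^-(x)$. But a future timelike curve ending at $x$
is future inextendible in $M'$, so $\tau'$ is unbounded along it. As
$D\subset J^+(\Sigma)\cap J^-(S)$, it follows that $D$ is a compact manifold with
corners. Its two faces are spacelike, and its interior contains $\overline U$.

\smallskip
\emph{The constraints.} Take a compact domain $\Sigma'\subset\Sigma$ whose
interior contains $D\cap\Sigma$. By Lemma \ref{con}(1), $C$ has a properly
supported right parametrix $G$, with components of orders $-2$ and $-1$. Fix
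$s>n$ and a bounded extension operator $\mathcal E$ from $W^s(\Sigma')$ to
compactly supported $W^s$ sections on $\Sigma$. On $W^s(\Sigma')$ the operator
$CG\mathcal E$ is the identity plus a compact operator. By Lemma \ref{con}(4) there
are smooth $k_1,\dots,k_l$ such that the $\dot\Phi(k_i)$ span a complement to its
range. Consider the equation
\begin{equation}\label{nc}
\Phi\Big(g+th+\sum z_ik_i+[a,b]\Big)=0\ \text{ on }\Sigma',\qquad
(a,b)=G\mathcal E\phi .
\end{equation}
Each monomial of $\cB$ has $n$ derivatives, of which a factor $a$ uses at least
$n-2$ and a factor $b$ at least $n-1$. So the left side has the form
$$
f_{t,z}+C_{t,z}(a,b)+q_{t,z}(a).
$$
All coefficients here are smooth, the linear operator $C_{t,z}$ has the same
orders as $C=C_{0,0}$, and $q_{t,z}$ is algebraic and quadratic (it is zero unless
$n=4$). This defines a smooth map of $(t,z,\phi)$ into $W^s(\Sigma')$. At the
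origin its derivative in $(z,\phi)$ is onto, and its derivative in $t$ is
$\dot\Phi(h)=0$. The implicit function theorem gives a smooth curve of solutions
$(z_t,\phi_t)=O(t^2)$.

For small $t$ the operator $C_{t,z_t}G$ is elliptic of order zero over $\Sigma'$,
with a parametrix that depends smoothly on $t$. Also $q_{t,z}(a)$ has two more
derivatives than $\phi$. By induction, \eqref{nc} shows that $t\mapsto\phi_t$ is
smooth into $W^{s+2j}$ of the interior of $\Sigma'$ for all $j$, on a fixed
interval. Now apply Lemma \ref{con}(2), and cut off the corrections outside a
neighbourhood of $D\cap\Sigma$. We obtain smooth metrics
$\gamma_t=g+th+O(t^2)$ on $D$ with $\cB^{\gamma_t}$ flat on $\Sigma$.

\smallskip
\emph{The evolution.} We work with sections over $D$ that are flat on $\Sigma$.
These form tame Fr\'echet spaces, since Stein's extension operator exhibits them
as tame direct summands of section spaces over a closed manifold. For $\gamma$
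near $g$ the faces of $D$ remain spacelike and $d\tau$ remains timelike. So each
operator $P$ of Laplace type for $\gamma$ is bijective on these sections, and for
large $\lambda$ it satisfies the energy inequality
$$
\lambda\big(\|e^{-\lambda\tau}v\|_0+\|e^{-\lambda\tau}\nabla v\|_0\big)
\leq C_0\|e^{-\lambda\tau}Pv\|_0 .
$$
Apply this to $\nabla^jv$. The commutator terms of order $j+1$ are absorbed by
taking $\lambda$ large, and the rest are estimated by interpolation. By induction,
$$
\|v\|_{j+1}\leq C_j'\big(\|Pv\|_j+\|P\|_{C^{j+1}}\|Pv\|_0\big),
$$
uniformly while the coefficients of $P$ are bounded in $C^2$. Hence $P^{-1}$ is a
smooth tame function of $P$ \cite[Part II, Theorem 3.1.1]{Ham}. By Lemma
\ref{red}, the inverses of $N_\gamma^*$ and $L_\gamma^*$ are smooth tame in
$\gamma$. (The subscript means that the operator and the adjoint are those of
$\gamma$.)

In the spirit of DeTurck's trick we add an unknown $\zeta$, and set
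$$
\Psi(t,u,\zeta)=\cB^\gamma+F_\gamma^*\zeta,\qquad\gamma=\gamma_t+u .
$$
This is flat on $\Sigma$ when $u$ and $\zeta$ are. Since
$\KK_\gamma^*\cB^\gamma=0$,
\begin{equation}\label{lin}
\zeta=(N_\gamma^*)^{-1}\KK_\gamma^*\Psi,\qquad\cB^\gamma=\Psi-F_\gamma^*\zeta .
\end{equation}
Put $Vw=(v,A_\gamma^*v)$, where $v=(L_\gamma^*)^{-1}w$. By the adjoint of
\eqref{id},
$$
D_{(u,\zeta)}\Psi\,Vw=w+(B_\gamma-B_\gamma^*)v+(\partial_vF_\gamma^*)\zeta ,
$$
where $\partial_v$ is the derivative in $\gamma$ in the direction $v$. The last
two terms are bilinear in $(\cB^\gamma,v)$ and in $(\zeta,v)$. By \eqref{lin} the
identity has the form \eqref{nm}. So there is a smooth curve $(u_t,\zeta_t)$ of
zeros of $\Psi$ through the origin, and by \eqref{lin} the metrics $\gamma_t+u_t$
are obstruction-flat on $D$.

Their derivative at $t=0$ is $h+\dot u$, with $B\dot u=0$. The first identity of
\eqref{hom} also holds for flat sections over $D$, so $\dot u=\KK(X,\omega)$ for
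some $X$ and $\omega$. Pull the metrics back by the flow of $-X$ and multiply by
$e^{-t\omega}$. For small $t$ this gives a curve on $U$ with derivative $h$, and
(iii) is proved.

\smallskip
\emph{The converse.} Suppose that $\Sigma$ is compact, and that
$\cL_Xg=\omega g$ with $X\neq0$. Shift $\tau$ so that $X(p)\neq0$ at some
$p\in\Sigma$. Suppose, for a contradiction, that for every infinitesimal
deformation $h$ there is $h'$ with $\cB^{g+th+t^2h'}=O(t^3)$ near the compact slab
$\mathcal S=\{-3\leq\tau\leq0\}$. Each of (ii) and (iii) implies this.

Put $\mu k=\cL_Xk-\omega k$. Then $\mu g=0$, and integration by parts gives
$\mu^*u=-\cL_Xu-(m-1)\omega u$. Naturality and conformal covariance give
$B_\gamma(\mu\gamma)=-\mu^*\cB^\gamma$ for every $\gamma$, with this fixed
operator $\mu^*$. Differentiating at $g$, we get $B\mu=-\mu^*B$. In particular
$\mu$ preserves $\ker B$.

For every $\gamma$ we have
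$\dv_\gamma(\cB^\gamma(X,\cdot))=\frac12\langle\cB^\gamma,\mu\gamma\rangle_\gamma$.
Integrate this over $\mathcal S$ with $\gamma=g+\chi(th+t^2h')$. The boundary
terms are $O(t^3)$, so $\int\langle B(\chi h),\mu(\chi h)\rangle=0$ for all
$h\in\ker B$. For $h,k\in\ker B$ we have $B(\chi k)=-B((1-\chi)k)$, and the
supports of $(1-\chi)k$ and $\chi h$ have compact intersection. Therefore
$$
\int\langle B(\chi k),\mu(\chi h)\rangle
=-\int\langle(1-\chi)k,B\mu(\chi h)\rangle
=\int\langle B(\chi h),\mu((1-\chi)k)\rangle .
$$
So polarisation yields
\begin{equation}\label{taub}
\int_{\mathcal S}\langle B(\chi h),\mu k\rangle=0
\qquad\text{for all }h,k\in\ker B .
\end{equation}
It remains to show that this is impossible.

Let $C(a,b)=0$. By Lemma \ref{con}(3) there is $h\in\ker B$ equal to
$[a,b]+O(r^n)$. Since $B\mu k=0$, Green's formula turns \eqref{taub} into
$$
\int_\Sigma\langle a,\alpha_k\rangle+\kappa\langle b,(\mu k)^\top\rangle=0 .
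$$
Here $\top$ denotes the trace-free part of the pull-back to $\Sigma$, and
$\alpha_k$ is a smooth tensor depending only on $k$. Thus
$y=(\alpha_k,\kappa(\mu k)^\top)$ is orthogonal to the smooth kernel of $C$. As
$C\Theta C^*$ is elliptic and self-adjoint with kernel $\ker C^*$, we can solve
$C\Theta C^*\phi=C\Theta y$. Then $\Theta(y-C^*\phi)$ lies in $\ker C$, so it is
orthogonal to $y-C^*\phi$. Since $\Theta$ is positive, $y=C^*\phi$. We conclude
that
\begin{equation}\label{few}
(\mu k)^\top\in\operatorname{im}C_1^*\qquad\text{for all }k\in\ker B .
\end{equation}

By Lemma \ref{con}(1), the range of $C$ has finite codimension $d$. So for all
sections $k_0$ of $S^2T^*$ in a subspace of codimension at most $d$, we can solve
$\dot\Phi(k_0+[a,b])=0$. Lemma \ref{con}(3) then gives $k\in\ker B$ with
$k=k_0+O(r^2)$, because $n-2\geq2$. For this $k$ we have
$(\mu k)^\top=(\mu k_0)^\top$. Since $X(p)\neq0$, integration along $X$ shows that
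$\mu$ is surjective on germs at $p$. Hence the $j$-jets at $p$ of the tensors
$(\mu k)^\top$, $k\in\ker B$, fill a subspace of codimension at most $d$ in the
$j$-jets of $S^2_0T^*\Sigma$. By \eqref{few}, they are linear images of
$(j+1)$-jets of sections of a bundle of rank $n$. So for all $j$,
$$
\Big(\binom n2-1\Big)\binom{n-1+j}{n-1}-d\ \leq\ n\binom{n+j}{n-1}.
$$
Letting $j\to\infty$ gives $\binom n2-1\leq n$, which is false for $n\geq4$.
\end{pf}

\noindent{\bf Remarks:} In Riemannian signature every compact domain is
non-trapping. For closed $M$, part (a) with $D=M$ then returns the finiteness and
duality that follow from the ellipticity proved in \cite{BG}.

In no indefinite signature can the non-trapping hypothesis be omitted. Give
$\RR^n/(2\pi\mathbb Z)^n$ a flat metric $\sum\pm(dx^i)^2$ whose first two signs
differ. The tensors $u_j=\cos(j(x^1+x^2))\,dx^3\odot dx^4$, $j\geq1$, are
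trace-free and are annihilated by $K_0^*$ and by $B$. Also
$\int\langle u_i,u_j\rangle\neq0$ exactly when $i=j$. So their classes in $H^2$
are linearly independent.

By (c), in every even dimension de Sitter space carries infinitesimal
obstruction-flat deformations that are obstructed at second order, while on
Minkowski space all of them integrate over compact sets. Outside Lorentzian
signature we have proved only formal integrability.

\end{document}
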